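\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \Prob {\mathbb P}
\def \U {\mathcal U}
\def \M {\mathcal M}
\def \htop {h_{\mathrm{top}}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the local variational principle]{A short proof of the local variational principle for an amenable group action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A self-contained proof is given of the local variational principle of Huang, Ye and Zhang for a finite open cover under an action of a countably infinite amenable group. The equality of the two measure-theoretic entropies of a finite Borel cover is obtained on the way. The main step is a single inequality, proved by modifying a partition on a sparse random family of translates of one F\o lner set. No orbit equivalence, Rohlin lemma, quasi-tiling, ergodic theorem or ergodic decomposition is used, and the case of $\Z$ is not assumed.
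\end{abstract}

\maketitle

\section{Introduction}

Blanchard \cite{B} introduced entropy pairs in 1993 in order to locate the entropy of a $\Z$-action. The subject that grew out of this notion is known as local entropy theory; see \cite{GL} for a recent survey. Its topological and measure-theoretic sides are linked through the entropy of a single finite open cover $\U$. Blanchard, Glasner and Host \cite{BGH} found an invariant measure for which every partition finer than $\U$ has entropy at least the topological entropy of $\U$. Romagnoli \cite{R} attached two entropies $h_\mu^-\le h_\mu$ to a cover and an invariant measure $\mu$, and proved a variational principle for the smaller one. The principle for the larger one is due to Glasner and Weiss \cite{GW}, and the equality $h_\mu^-=h_\mu$ follows by combining \cite{GW} and \cite{HMRY}. Shapira \cite{S} later derived this equality directly from the strong Rohlin lemma.

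Now let a countably infinite amenable group $G$ act on a compact metric space $X$. Huang, Ye and Zhang \cite[Theorems 5.1 and 4.14]{HYZ} proved the local variational principle
\begin{equation}\label{eq-lvp}
\htop(G,\U)=\max_{\mu\in\M(X,G)}h_\mu(G,\U)=\max_{\mu\in\M^e(X,G)}h_\mu(G,\U)
\end{equation}
for finite open covers, and the equality $h_\mu^-(G,\U)=h_\mu(G,\U)$ for finite Borel covers. Versions for pressure, for random dynamical systems and for sofic groups followed in \cite{LY,DZ,Z}.

The hard part of \eqref{eq-lvp} is the inequality $h_\mu(G,\U)\le\htop(G,\U)$. Small subcovers give economical labels for finite pieces of orbits, whereas one needs a single partition that labels whole orbits economically. In \cite{HYZ} this is handled by Danilenko's orbital approach \cite{D}. The entropies of a cover are extended to cocycles, and hyperfiniteness turns the problem into a relative one for a $\Z$-action. That problem is reduced to the known case of $\Z$ by the ergodic decomposition and the Jewett--Krieger theorem. The quasi-tilings of Ornstein and Weiss \cite{OW} are needed as well.

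\medskip

In this paper we prove both results directly, for all actions, free or not. The idea is that it suffices to relabel a small fraction of each orbit. Write $h=h_\mu(G,\U)$ and $h^-=h_\mu^-(G,\U)$, and start from a partition finer than $\U$ whose entropy is close to $h$. Scatter translates of one large F\o lner set $F$ at random, with density $\delta/|F|$, and replace the old labels on each translate by an economical labelling of $F$. Overlaps are allowed. The new labels cost about $\delta h^-$. The old labels survive on a fraction at most $e^{-\delta}$ of the orbit, and cost about $e^{-\delta}h$. The new partition is still finer than $\U$, so
\begin{equation}\label{eq-idea}
h\le \delta h^-+e^{-\delta}h .
\end{equation}
Letting $\delta\to0$ gives $h\le h^-$.

The construction of a maximizing measure is also shortened. A greedy covering argument treats all partitions finer than $\U$ at once, so the zero-dimensional extension and the enumeration of clopen partitions in \cite[Section 5]{HYZ} are not needed. Apart from elementary properties of Shannon entropy and basic measure theory, we quote only the Krein--Milman theorem. Even the existence of the limits defining $\htop$ and $h_\mu^-$, usually taken from the Ornstein--Weiss lemma, comes out of the proof.

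Several ingredients have earlier sources. Relabelling along towers is the method used for $\Z$ in \cite{GW,S}. Covering a fixed small fraction at a time is the basic step of quasi-tiling \cite{OW}, and random translates of F\o lner sets appear in Lindenstrauss's covering lemma \cite{L}. Random choices on the atoms of a fine partition were used by Ab\'ert and Weiss \cite{AW}. Lemma \ref{lem-stab} is a weighted form of the known effect of stabilizers on entropy \cite{We,Me,AS}. Lemma \ref{lem-shearer} is Shearer's inequality, whose use for amenable groups is explained in \cite{MO,DFR}, and Lemma \ref{lem-usc} is \cite[Lemma 3.6]{HYZ} with a shorter proof. The greedy argument is the classical one for fractional covers \cite{Lo}. The averaging of measures is due to Misiurewicz \cite{Mi}, and we use it as in \cite{HYZ}. What we have not found in the literature is the self-improving inequality \eqref{eq-idea}, whose precise form is Proposition \ref{prop-key}.

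Section 2 fixes notation. Section 3 defines the entropies and proves their basic properties. Section 4 shows that the two measure-theoretic entropies of a cover are equal, and Section 5 proves \eqref{eq-lvp}.

\section{Backgrounds on amenable groups and Shannon entropy}

\subsection{The group and the action}

From here on $G$ is a countably infinite amenable group with unit $e_G$, and $F(G)$ is the family of its non-empty finite subsets. We fix a F\o lner sequence $\{F_n\}$ in $F(G)$, so that $|gF_n\Delta F_n|/|F_n|\to0$ for every $g\in G$. For each $K\in F(G)$ we then have $|KF_n\Delta F_n|/|F_n|\to0$, and $\{KF_n\}$ is again a F\o lner sequence. Since $G$ is infinite, $|F_n|\to\infty$.

The group acts by homeomorphisms on a compact metric space $(X,\rho)$. We write $\M(X)$ for the weak$^*$ compact set of Borel probability measures on $X$, and $\M(X,G)$ and $\M^e(X,G)$ for the invariant and the ergodic ones. If $\nu(A)>0$, then $\nu_A=\nu(\,\cdot\,\cap A)/\nu(A)$.

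\subsection{Shannon entropy}

We regard a finite Borel partition as a Borel map $\xi$ from $X$ to a finite set, the atoms being its fibres. For a finite set $F\subseteq G$, the partition $\xi_F=\bigvee_{g\in F}g^{-1}\xi$ is the map $x\mapsto(\xi(gx))_{g\in F}$. Logarithms are natural. For $\nu\in\M(X)$ put
\[
I_\xi(x)=-\log\nu(\{\xi=\xi(x)\}),\qquad H_\nu(\xi)=\int I_\xi\,d\nu,\qquad H_\nu(\xi|\eta)=\sum_{A}\nu(A)H_{\nu_A}(\xi),
\]
where $A$ runs over the atoms of $\eta$ of positive measure. We use freely the chain rule, the fact that conditioning reduces entropy, and the concavity of $\nu\mapsto H_\nu(\xi)$. We also use Gibbs' inequality: if $q$ is any probability vector on the range of $\xi$ and $\nu(A)>0$, then
\begin{equation}\label{eq-gibbs}
\nu(A)H_{\nu_A}(\xi)\le\int_A-\log q(\xi(x))\,d\nu(x).
\end{equation}

\begin{lem}\label{lem-shearer}
Let $\nu\in\M(X)$, let $\xi,\eta$ be finite Borel partitions, and let $E,K\in F(G)$. Then
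\[
H_\nu(\xi_E|\eta)\le\frac1{|K|}\sum_{g\in K^{-1}E}H_\nu(\xi_{Kg}|\eta).
\]
\end{lem}

\begin{proof}
Order $E$ linearly and put $c_t=H_\nu(\xi_{\{t\}}|\eta\vee\xi_{\{s\in E:\,s<t\}})$ for $t\in E$. By the chain rule, $\sum_{t\in E}c_t=H_\nu(\xi_E|\eta)$. As conditioning reduces entropy, the chain rule also gives
\[
\sum_{t\in Kg\cap E}c_t\le H_\nu(\xi_{Kg\cap E}|\eta)\le H_\nu(\xi_{Kg}|\eta).
\]
Sum over $g\in K^{-1}E$. Each $t\in E$ lies in $Kg$ for exactly $|K|$ of these $g$.
\end{proof}

\section{Entropy of partitions and of covers}

\subsection{Partitions}

\begin{lem}\label{lem-inf}
Let $\mu\in\M(X,G)$ and let $\xi,\zeta$ be finite Borel partitions.
\begin{enumerate}
\item The limit $h_\mu(G,\xi)=\lim_n H_\mu(\xi_{F_n})/|F_n|$ exists and equals $\inf_{K\in F(G)}H_\mu(\xi_K)/|K|$.
\item For all $K,L\in F(G)$ one has $h_\mu(G,\xi)\le h_\mu(G,\zeta)+H_\mu(\xi_K|\zeta_L)/|K|$.
\end{enumerate}
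\end{lem}

\begin{proof}
Put $E_n=LK^{-1}F_n$. If $g\in K^{-1}F_n$, then $Lg\subseteq E_n$, and so
\[
H_\mu(\xi_{Kg}|\zeta_{E_n})\le H_\mu(\xi_{Kg}|\zeta_{Lg})=H_\mu(\xi_K|\zeta_L).
\]
Lemma \ref{lem-shearer} now gives
\begin{equation}\label{eq-cond}
H_\mu(\xi_{F_n})\le H_\mu(\zeta_{E_n})+H_\mu(\xi_{F_n}|\zeta_{E_n})\le H_\mu(\zeta_{E_n})+\frac{|K^{-1}F_n|}{|K|}H_\mu(\xi_K|\zeta_L).
\end{equation}
With $\zeta$ constant, this shows that $\limsup_n H_\mu(\xi_{F_n})/|F_n|\le H_\mu(\xi_K)/|K|$ for every $K$. Hence (1) holds, for every F\o lner sequence. For (2), divide \eqref{eq-cond} by $|F_n|$ and apply (1) to $\zeta$ along $\{E_n\}$.
\end{proof}

\subsection{Covers}

Let $\U=\{U_1,\dots,U_d\}$ be a Borel cover of $X$. For $F\in F(G)$, the cover $\U_F$ consists of the sets $\bigcap_{g\in F}g^{-1}U_{w_g}$ with $w\in\{1,\dots,d\}^F$. Let $N(\U_F)$ be the least size of a subcover of $\U_F$. We write $\beta\succeq\U_F$ if each atom of the finite Borel partition $\beta$ lies in a member of $\U_F$, and we put
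\[
H_\nu(\U_F)=\inf_{\beta\succeq\U_F}H_\nu(\beta).
\]
Making a smallest subcover disjoint shows that $H_\nu(\U_F)\le\log N(\U_F)$. For $\mu\in\M(X,G)$, the three entropies of $\U$ are
\begin{gather*}
\htop(G,\U)=\lim_{n\to\infty}\frac{\log N(\U_{F_n})}{|F_n|},\qquad
h_\mu^-(G,\U)=\lim_{n\to\infty}\frac{H_\mu(\U_{F_n})}{|F_n|},\\
h_\mu(G,\U)=\inf_{\alpha\succeq\U}h_\mu(G,\alpha).
\end{gather*}
The existence of the two limits is part of Theorem \ref{thm-lvp} (for open covers) and Theorem \ref{thm-equal}.

A {\it selector} is a Borel map $\alpha:X\to\{1,\dots,d\}$ with $x\in U_{\alpha(x)}$ for all $x$. An {\it $F$-selector} is a Borel map $\beta:X\to\{1,\dots,d\}^F$ with $gx\in U_{\beta(x)_g}$ for all $x\in X$ and $g\in F$. Every partition finer than $\U$ refines a selector, and every partition finer than $\U_F$ refines an $F$-selector. So the infima above may be restricted to such maps. By Lemma \ref{lem-inf}\,(1),
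\begin{equation}\label{eq-psi}
h_\mu(G,\U)=\inf_{K\in F(G)}\frac{\Psi_K(\mu)}{|K|}\le\log d,\qquad\text{where }\ \Psi_K(\nu)=\inf_{\alpha\text{ a selector}}H_\nu(\alpha_K).
\end{equation}

\subsection{Upper semi-continuity for open covers}

\begin{lem}\label{lem-usc}
If $\U$ is open, then each $\Psi_K$ is concave and upper semi-continuous on $\M(X)$. Hence $\mu\mapsto h_\mu(G,\U)$ has the same two properties on $\M(X,G)$.
\end{lem}

\begin{proof}
Both properties pass to infima. So $\Psi_K$ is concave, and the last assertion follows from the first by \eqref{eq-psi}.

Fix $\nu\in\M(X)$, a selector $\alpha$ and $\epsilon>0$. By regularity there are compact sets $C_i\subseteq\{\alpha=i\}$ with $\sum_{k\in K}(k\nu)(X\setminus\bigcup_iC_i)<\epsilon$. Choose pairwise disjoint open sets $O_i$ with $C_i\subseteq O_i\subseteq U_i$. Let $\alpha'$ be the selector equal to $i$ on $O_i$, and to $\alpha$ outside $\bigcup_iO_i$.

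For $w\in\{1,\dots,d\}^K$, the set $\{\alpha'_K=w\}$ contains the open set $\bigcap_{k\in K}k^{-1}O_{w_k}$, whose $\nu$-measure exceeds $\nu(\{\alpha_K=w\})-\epsilon$. Thus for all $\nu'$ near $\nu$,
\[
\nu'(\{\alpha'_K=w\})>\nu(\{\alpha_K=w\})-\epsilon\quad\text{for every }w.
\]
These two probability vectors are therefore within $2d^{|K|}\epsilon$ in the $\ell^1$ norm. Entropy is continuous on the simplex and $\epsilon$ is arbitrary, so $\limsup_{\nu'\to\nu}\Psi_K(\nu')\le H_\nu(\alpha_K)$. Now take the infimum over $\alpha$.
\end{proof}

\section{The equality of the two measure-theoretic entropies}

In this section $\mu\in\M(X,G)$ and the Borel cover $\U=\{U_1,\dots,U_d\}$ are fixed. Let $G_x$ be the stabilizer of $x$ and let $m(x)=|G_x|\in\N\cup\{\infty\}$. The function $m$ is Borel and $G$-invariant. We put $1/\infty=0$.

\subsection{Stabilizers}

A symbol written at $x$ is seen $m(x)$ times along $g\mapsto gx$, but has to be paid for only once. The next lemma expresses this. For a free action it is immediate from $h_\mu(G,\zeta)\le H_\mu(\zeta)$ and \eqref{eq-gibbs}.

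\begin{lem}\label{lem-stab}
Let $\zeta$ be a finite Borel partition, and let $q$ be a probability vector on its range such that $\ell(x)=-\log q(\zeta(x))$ is finite almost everywhere. Then
\[
h_\mu(G,\zeta)\le\int\frac{\ell}{m}\,d\mu .
\]
\end{lem}

\begin{proof}
Note that $\ell\ge0$ and $\ell\in L^\infty(\mu)$. Let $D,E\in F(G)$ with $e_G\in D$, and consider the partition $\sigma(x)=G_x\cap D$. It has at most $2^{|D|}$ atoms.

Let $A=\{\sigma=S\}$ be an atom of positive measure. Let $R\subseteq E$ contain exactly one element of each left coset of the subgroup $\langle S\rangle$ that meets $E$. Since $\langle S\rangle$ fixes every point of $A$, on $A$ the map $\zeta_E$ is a function of $\zeta_R$. Moreover, the sets $rS$ with $r\in R$ are disjoint subsets of $ED$, and $rsx=rx$ for $s\in S$ and $x\in A$. So \eqref{eq-gibbs}, applied to $\zeta_R$ and the product vector $q^{\otimes R}$, gives
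\[
\mu(A)H_{\mu_A}(\zeta_E)\le\int_A\sum_{r\in R}\ell(rx)\,d\mu(x)\le\int_A\sum_{g\in ED}\frac{\ell(gx)}{|G_x\cap D|}\,d\mu(x).
\]
Put $\epsilon_D=\int\big(|G_x\cap D|^{-1}-m(x)^{-1}\big)\,d\mu(x)$, noting that the integrand is non-negative. Summing over $A$ and using the invariance of $m$ and $\mu$, we obtain
\[
H_\mu(\zeta_E)\le H_\mu(\sigma)+H_\mu(\zeta_E|\sigma)\le|D|\log2+|ED|\left(\int\frac{\ell}{m}\,d\mu+\|\ell\|_\infty\,\epsilon_D\right).
\]
By Lemma \ref{lem-inf}\,(1), $h_\mu(G,\zeta)\le H_\mu(\zeta_E)/|E|$ for every $E$. Take $E=F_n^{-1}$. Then $|E|\to\infty$ and $|ED|/|E|=|D^{-1}F_n|/|F_n|\to1$, so
\[
h_\mu(G,\zeta)\le\int\frac{\ell}{m}\,d\mu+\|\ell\|_\infty\,\epsilon_D.
\]
Finally, $\epsilon_D\to0$ as $D$ increases to $G$, by bounded convergence.
\end{proof}

\subsection{A random set of centers}

\begin{lem}\label{lem-random}
Let $F\in F(G)$ and $\delta>0$. There is a random Borel set $B\subseteq X$, with $1_B(x)$ jointly measurable in $x$ and the random parameter, such that for every $x\in X$
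\[
\frac{\Prob(x\in B)}{m(x)}\le\frac{\delta}{|F|}\qquad\text{and}\qquad\Prob(x\notin FB)\le e^{-\delta}.
\]
\end{lem}

\begin{proof}
The function $r(x)=\min\big(\{1\}\cup\{\rho(x,gx):g\in F^{-1}F,\ gx\ne x\}\big)$ is positive and Borel. For $j\in\N\cup\{\infty\}$ and $k\ge1$, cut the set $\{m=j,\ 2^{-k}<r\le2^{-k+1}\}$ into finitely many Borel pieces of diameter at most $2^{-k}$. This gives a countable Borel partition of $X$ on whose atoms $m$ is constant. For each $x$, any two distinct points of $F^{-1}x$ lie in different atoms, because one is the image of the other under an element of $F^{-1}F$.

Let $p=\min\{1,\delta m/|F|\}$. Form $B$ by including the atoms independently, each with probability equal to the value of $p$ on it. Joint measurability is clear, and $\Prob(x\in B)=p(x)$ gives the first inequality.

Next, $x\notin FB$ means that $F^{-1}x$ misses $B$. As $p$ is constant on orbits, this has probability $(1-p(x))^{|F^{-1}x|}$. If $p(x)=1$, the probability is $0$. Otherwise $m(x)$ is finite, $p(x)=\delta m(x)/|F|$ and $|F^{-1}x|\ge|F|/m(x)$, so the probability is at most $e^{-\delta}$.
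\end{proof}

\subsection{The key inequality and the proof of the equality}

\begin{prop}\label{prop-key}
Let $\alpha$ be a selector, let $\delta>0$, and let $K,F\in F(G)$ with $|F|\ge2$. Then
\[
h_\mu(G,\U)\le\delta\,\frac{H_\mu(\U_{KF})+\log|F|}{|F|}+\frac2{|F|}+e^{-\delta}\,\frac{H_\mu(\alpha_K)}{|K|}.
\]
\end{prop}

\begin{proof}
Fix a $KF$-selector $\beta$ and a linear order on $KF$. Information functions are taken with respect to $\mu$. For an arbitrary Borel set $B\subseteq X$, define
\[
\xi(y)=\begin{cases}\beta(g^{-1}y)_g&\text{if $g$ is the first element of $KF$ with $g^{-1}y\in B$},\\ \alpha(y)&\text{if }y\notin KFB.\end{cases}
\]
In the first case $y=g(g^{-1}y)\in U_{\beta(g^{-1}y)_g}$, so $\xi$ is a selector. The new labels are recorded by the partition $\zeta$ which equals $\beta$ on $B$ and a new symbol $*$ on $X\setminus B$. Put $L=(KF)^{-1}K$.

\medskip
\noindent{\bf Claim 1.} $\displaystyle h_\mu(G,\zeta)\le\int_B\frac{I_\beta+\log|F|}{m}\,d\mu+\frac2{|F|}$.

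\begin{proof}[Proof of Claim 1]
Apply Lemma \ref{lem-stab} with $q(w)=\mu(\{\beta=w\})/|F|$ and $q(*)=1-1/|F|$. On $B$ we have $\ell=I_\beta+\log|F|$. Outside $B$ we have $\ell=-\log(1-1/|F|)\le2/|F|$.
\end{proof}

\noindent{\bf Claim 2.} $\displaystyle H_\mu(\xi_K|\zeta_L)\le\int_{X\setminus FB}I_{\alpha_K}\,d\mu$.

\begin{proof}[Proof of Claim 2]
The word $\zeta_L(x)$ lists the symbols $\zeta(g^{-1}kx)$ for $g\in KF$ and $k\in K$. So for each $k\in K$ it determines whether $kx\in KFB$, and if so it determines $\xi(kx)$. Consequently, on each atom $A$ of $\zeta_L$ the map $\xi_K$ is a function of $\alpha_K$. By \eqref{eq-gibbs}, with $q$ the distribution of $\alpha_K$ under $\mu$,
\[
\mu(A)H_{\mu_A}(\xi_K)\le\mu(A)H_{\mu_A}(\alpha_K)\le\int_AI_{\alpha_K}\,d\mu
\]
whenever $\mu(A)>0$. Since $F^{-1}\subseteq L$, the set $FB$ is a union of atoms of $\zeta_L$. If $x\in FB$, then $Kx\subseteq KFB$. Hence $\xi_K$ is constant on each atom contained in $FB$, and these atoms contribute nothing. Summing over the other atoms proves the claim.
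\end{proof}

Since $\xi$ is a selector, $h_\mu(G,\U)\le h_\mu(G,\xi)$. By Lemma \ref{lem-inf}\,(2) and the two claims, every Borel set $B$ therefore satisfies
\[
h_\mu(G,\U)\le\int_B\frac{I_\beta+\log|F|}{m}\,d\mu+\frac2{|F|}+\frac1{|K|}\int_{X\setminus FB}I_{\alpha_K}\,d\mu .
\]
The functions being integrated are non-negative and do not depend on $B$. Let $B$ be the random set of Lemma \ref{lem-random} and take expectations. By Fubini's theorem,
\[
h_\mu(G,\U)\le\frac{\delta}{|F|}\big(H_\mu(\beta)+\log|F|\big)+\frac2{|F|}+\frac{e^{-\delta}}{|K|}H_\mu(\alpha_K).
\]
It remains to take the infimum over $\beta$.
\end{proof}

\begin{thm}\label{thm-equal}
For every finite Borel cover $\U$ and every $\mu\in\M(X,G)$, the limit defining $h_\mu^-(G,\U)$ exists, and $h_\mu^-(G,\U)=h_\mu(G,\U)$.
\end{thm}

\begin{proof}
Write $h=h_\mu(G,\U)$ and $c=\liminf_nH_\mu(\U_{F_n})/|F_n|$. For every selector $\alpha$ we have $\alpha_{F_n}\succeq\U_{F_n}$, so $\limsup_nH_\mu(\U_{F_n})/|F_n|\le h$. We must show that $h\le c$.

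Fix a selector $\alpha$, a set $K\in F(G)$ and $\delta>0$. If $\gamma\succeq\U_{F_n}$, then $\gamma\vee\alpha_{KF_n\setminus F_n}\succeq\U_{KF_n}$. Hence
\[
H_\mu(\U_{KF_n})\le H_\mu(\U_{F_n})+|KF_n\setminus F_n|\log d=H_\mu(\U_{F_n})+o(|F_n|).
\]
Proposition \ref{prop-key} with $F=F_n$ and $n\to\infty$ gives $h\le\delta c+e^{-\delta}H_\mu(\alpha_K)/|K|$. Taking the infimum over $\alpha$ and $K$, we get from \eqref{eq-psi} that
\[
h\le\delta c+e^{-\delta}h .
\]
As $h$ is finite, $h\le c\,\delta/(1-e^{-\delta})$. Let $\delta\to0$.
\end{proof}

\section{The local variational principle}

We can now prove the theorem of Huang, Ye and Zhang.

\begin{thm}\label{thm-lvp}
Let a countably infinite amenable group $G$ act by homeomorphisms on a compact metric space $X$, and let $\U=\{U_1,\dots,U_d\}$ be an open cover of $X$. Then the limit defining $\htop(G,\U)$ exists, is the same for all F\o lner sequences, and satisfies
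\[
\htop(G,\U)=\max_{\mu\in\M(X,G)}h_\mu(G,\U)=\max_{\mu\in\M^e(X,G)}h_\mu(G,\U).
\]
\end{thm}

One more lemma is needed. It supplies the measures to be averaged.

\begin{lem}\label{lem-greedy}
For each $F\in F(G)$ there is $\nu\in\M(X)$ with
\[
H_\nu(\U_F)\ge\log N(\U_F)-\log(1+d|F|).
\]
\end{lem}

\begin{proof}
Put $N=N(\U_F)$ and $\theta=(1+d|F|)/N$. We may assume that $\theta<1$. The sets $g^{-1}U_i$, with $g\in F$ and $1\le i\le d$, generate a partition with at most $2^{d|F|}$ non-empty atoms. Let $Y$ consist of one point from each. Members of $\U_F$ are unions of these atoms, so a subfamily of $\U_F$ that covers $Y$ covers $X$.

Suppose that for every non-empty $Z\subseteq Y$ some $V\in\U_F$ satisfies $|V\cap Z|\ge\theta|Z|$. Apply this repeatedly to the part of $Y$ not yet covered. After at most $N-1$ steps the number of uncovered points is at most
\[
2^{d|F|}(1-\theta)^{N-1}\le2^{d|F|}e^{-\theta(N-1)}<2^{d|F|}e^{-d|F|}<1,
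\]
contrary to the definition of $N$.

So there is a non-empty $Z\subseteq Y$ whose uniform measure $\nu$ satisfies $\nu(V)<\theta$ for all $V\in\U_F$. If $\beta\succeq\U_F$, then every atom of $\beta$ has measure less than $\theta$, and hence $H_\nu(\beta)\ge-\log\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lvp}]
Let $\underline h$ and $\overline h$ be the lower and upper limits of $\log N(\U_{F_n})/|F_n|$. Since $H_\mu(\U_{F_n})\le\log N(\U_{F_n})$, Theorem \ref{thm-equal} gives
\begin{equation}\label{eq-upper}
h_\mu(G,\U)\le\underline h\quad\text{for all }\mu\in\M(X,G).
\end{equation}

Next we find $\mu\in\M(X,G)$ with $h_\mu(G,\U)\ge\overline h$. Let $\nu_n$ be given by Lemma \ref{lem-greedy} for $F_n$. After passing to a subsequence, we may assume that
\[
\frac{\log N(\U_{F_n})}{|F_n|}\to\overline h\qquad\text{and}\qquad\frac1{|F_n|}\sum_{g\in F_n}g\nu_n\to\mu\in\M(X).
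\]
The F\o lner property shows that $\mu$ is invariant. It also shows that, for fixed $K\in F(G)$, the measures $\mu_n=|K^{-1}F_n|^{-1}\sum_{g\in K^{-1}F_n}g\nu_n$ converge to $\mu$. For every selector $\alpha$, Lemma \ref{lem-shearer} and concavity yield
\[
H_{\nu_n}(\U_{F_n})\le H_{\nu_n}(\alpha_{F_n})\le\frac1{|K|}\sum_{g\in K^{-1}F_n}H_{g\nu_n}(\alpha_K)\le\frac{|K^{-1}F_n|}{|K|}H_{\mu_n}(\alpha_K).
\]
Taking the infimum over $\alpha$, we obtain
\[
\frac{\log N(\U_{F_n})-\log(1+d|F_n|)}{|F_n|}\le\frac{|K^{-1}F_n|}{|F_n|}\cdot\frac{\Psi_K(\mu_n)}{|K|}.
\]
By Lemma \ref{lem-usc}, $\overline h\le\Psi_K(\mu)/|K|$. This holds for every $K$, so $\overline h\le h_\mu(G,\U)$ by \eqref{eq-psi}. Together with \eqref{eq-upper}, this proves that
\[
\underline h=\overline h=\max_{\mu\in\M(X,G)}h_\mu(G,\U).
\]
By \eqref{eq-psi}, the right-hand side does not depend on the F\o lner sequence.

Finally we show that some maximizing measure is ergodic. By Lemma \ref{lem-usc}, the non-empty set of maximizing measures is compact and convex. By the Krein--Milman theorem it has an extreme point $\mu$. Suppose that $A$ is an invariant Borel set with $t=\mu(A)\in(0,1)$. Then $\mu=t\mu'+(1-t)\mu''$, where $\mu'=\mu_A$ and $\mu''=\mu_{X\setminus A}$ are distinct invariant measures. Given selectors $\alpha'$ and $\alpha''$, let $\alpha$ be the selector equal to $\alpha'$ on $A$ and to $\alpha''$ on $X\setminus A$. Conditioning on $\{A,X\setminus A\}$ gives
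\[
H_\mu(\alpha_{F_n})\le\log2+tH_{\mu'}(\alpha'_{F_n})+(1-t)H_{\mu''}(\alpha''_{F_n}).
\]
Divide by $|F_n|$, let $n\to\infty$, and take the infimum over $\alpha'$ and $\alpha''$. This gives
\[
h_\mu(G,\U)\le t\,h_{\mu'}(G,\U)+(1-t)\,h_{\mu''}(G,\U).
\]
So $\mu'$ and $\mu''$ are both maximizing, which contradicts the extremality of $\mu$. Hence $\mu$ is ergodic.
\end{proof}

\begin{rem}
The standing assumption that $G$ is infinite, made also in \cite{HYZ}, cannot be dropped. Let $G=\Z/3\Z$ act on itself, let $\mu$ be the uniform measure, and let $\U$ consist of the three two-point sets. Then $N(\U_G)=2$. No selector $\alpha$ is constant, so $\alpha_G$ always separates points. Thus $h_\mu(G,\U)=\frac13\log3>\frac13\log2=\htop(G,\U)$.
\end{rem}

\end{document}
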